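\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\dSymp}{\mathrm{Symp}^{\delta}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{On homological stability for surface symplectomorphisms made discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nariman proved that the homology of the discrete group of area preserving diffeomorphisms of a surface of genus $g$ is stable in degrees at most $(2g-2)/3$. His proof combines McDuff's theory of foliations with a transverse volume form and Randal-Williams' stability theorem for tangential structures. We give a direct proof that uses neither, has the same range and includes closed surfaces. Apart from textbook material, its only inputs are Moser's lemma and Harer's connectivity theorem for nonseparating arcs.
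\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Characteristic classes of flat surface bundles with area preserving holonomy are cohomology classes of the symplectomorphism group of the fiber made discrete. Kotschick and Morita (see \cite{KM05,KM07}) constructed many such classes, and Nariman \cite{Nar16} showed that these groups satisfy an analogue of Harer's stability theorem \cite{Har85}. He did so by replacing the group with a homology equivalent space built from the classifying space for foliations. Here we prove stability on the group itself, by letting it act on arcs and on disks.

\subsection{Homological stability}
Surfaces are smooth, oriented and connected, and homology has integer coefficients. For a compact surface $\Sigma$ with an area form, let $\dSymp(\Sigma,\partial)$ be the discrete group of area preserving diffeomorphisms that are the identity near $\partial\Sigma$. The following is \cite[Theorem 1.1]{Nar16}, in the stronger form stated in \cite[Section 2]{Nar16}. We do not normalize the areas, and $\Sigma'$ may be closed.

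\begin{thm}\label{main}
Let $\Sigma'$ be a compact surface with an area form and let $\Sigma\subset\Sigma'$ be a compact subsurface of genus $g$. The map
\[
H_n(\dSymp(\Sigma,\partial))\to H_n(\dSymp(\Sigma',\partial))
\]
given by extension by the identity is bijective for $n\leq(2g-2)/3$ and surjective for $n\leq 2g/3$.
\end{thm}

Any two surfaces of genus at least $g$ contain subsurfaces of genus $g$ with one boundary component and the same small area, and these have isomorphic groups by Lemma \ref{classify}. So in degrees $n\leq(2g-2)/3$ the homology depends neither on the genus, nor on the number of boundary components, nor on the area.

\subsection{Capping off boundary components}
If the genus does not change, the proof gives a slightly wider range than the one stated for closing the last boundary component in \cite[Section 1.3]{Nar16}.

\begin{thm}\label{cap}
If $\Sigma'$ also has genus $g$, the map in Theorem \ref{main} is bijective for $n\leq 2g/3$.
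\end{thm}

\subsection{Relation to earlier work}
The proof in \cite{Nar16}, which is the only one we know of, rests on three deep results. These are McDuff's volume preserving version of the Mather--Thurston theorem \cite{McD82}, her results on the low homotopy groups of the corresponding Haefliger space \cite{McD81}, and Randal-Williams' stability theorem \cite[Theorem 7.1]{RW16}. We use none of them, and we do not use stability for mapping class groups. We quote only Harer's Theorem \ref{harer} on isotopy classes of arcs, which is already an ingredient of \cite{RW16}. The methods of \cite{Nar16} also identify the stable homology and treat the extended Hamiltonian groups. We do not reprove those further theorems.

We follow Quillen's method and borrow several ideas. Disordered arcs and the way to deduce their connectivity from Harer's theorem are due to Harr, Vistrup and Wahl \cite{HVW24}, who work with isotopy classes and adapt an argument of \cite{RW16}. Dickmann, Himes, Nolte and Shapiro \cite{DHNS26} compare curves with their isotopy classes by removing bigons, and we do the same for arcs. Resolutions by disks are used to close the last boundary component in \cite{RW16,Nar16}. Disjoint embeddings of small volume are used in \cite{KLMMS24} to show that the homology of a scissors automorphism group does not depend on the volume.

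Two further points make the direct approach work. First, the discrete group is far from transitive on arcs, which at first seems to shorten the range. We recover the full range by sliding the endpoints of the arcs (Proposition \ref{cut}). Second, cutting along arcs never changes the area. To change it we use finite unions of disks of a fixed small total area. Such a union fits into any open set of larger area, so the resulting complex is highly acyclic for a trivial reason (Proposition \ref{disks}). The same step handles closed surfaces.

\subsection*{Outline}
In Section \ref{sec2} we show that the map induced by an embedding depends only on a few numerical invariants. In Section \ref{sec3} we prove that a complex of embedded arcs is highly acyclic. In Section \ref{sec4} we prove Theorems \ref{main} and \ref{cap}.

\section{Area preserving embeddings}\label{sec2}

By an \emph{area surface} we mean a surface $V$ that is diffeomorphic to the interior of a compact, possibly closed, surface and carries an area form of finite total area. Let $G(V)$ be the discrete group of its compactly supported area preserving diffeomorphisms, and put
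\[
h_n(V)=H_n(G(V)).
\]
Thus $\dSymp(\Sigma,\partial)=G(\Int\Sigma)$, and $h_n$ is a functor for area preserving embeddings. A \emph{core} of $V$ is a compact subsurface whose complement consists of one open collar for each end. Every compact set lies in the interior of a core, so every class in $h_n(V)$ comes from the interior of a core.

\subsection{Recollection from Moser's work}

\begin{lem}[\cite{Mos65,Ban74}]\label{moser}
Let $W$ be a surface, possibly noncompact and possibly with boundary. If $\omega_0,\omega_1$ are area forms on $W$ whose difference has compact support and integral zero, then $f^*\omega_1=\omega_0$ for some compactly supported diffeomorphism $f$.
\end{lem}

Indeed, $\omega_1-\omega_0=d\lambda$ where $\lambda$ has compact support and pulls back to zero on $\partial W$, and one integrates the vector field dual to $-\lambda$ under $(1-t)\omega_0+t\omega_1$. We also use the local fact that a diffeomorphism can be made area preserving near an embedded circle or arc by rescaling a normal coordinate. This changes nothing near points of the curve where the diffeomorphism already preserves area.

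\begin{lem}\label{round}
Let $W$ be a surface without boundary with an area form, and let $D$ be a finite disjoint union of round closed disks with $\area(D)<\area(W)$. There is a germ along $D$ of an area preserving embedding into $W$. Any two such germs differ by a compactly supported area preserving diffeomorphism of $W$.
\end{lem}

\begin{proof}
Embed $D$ smoothly, preserving orientation. Change the area form of $W$ by a compactly supported form of integral zero so that it becomes standard near $D$, and apply Lemma \ref{moser}. Two germs differ by a compactly supported diffeomorphism by the disk theorem, and Lemma \ref{moser} corrects it on the complement of the disks.
\end{proof}

The next lemma is a special case of the theorem of Greene and Shiohama \cite{GS79}.

\begin{lem}\label{classify}
If two area surfaces have the same genus and area, every bijection between their ends is induced by an area preserving diffeomorphism.
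\end{lem}

\begin{proof}
Choose cores for which all the collars have the same small area $\delta$, and divide each collar into consecutive annuli of areas $\delta/2,\delta/4,\dots$. Take a diffeomorphism matching these decompositions, make it area preserving near the dividing circles, and apply Lemma \ref{moser} inside the core and inside each annulus.
\end{proof}

\subsection{The type of an embedding}

\begin{defn}
Let $\iota:U\to V$ be an area preserving embedding of area surfaces and let $K$ be a core of $U$. The \emph{pieces} of $\iota$ are the components $P$ of $V\setminus\iota(K)$. The \emph{type} of $\iota$ records, for each piece, its genus, the ends of $U$ and of $V$ that belong to it, and its \emph{excess} $\area(P\setminus\iota(U))$.
\end{defn}

Enlarging $K$ only removes collars from the pieces, so the type does not depend on $K$. The following is an area preserving version of a familiar fact about diffeomorphism groups (see \cite[Section 0.1]{Nar17}).

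\begin{lem}\label{type}
Two embeddings $\iota,\iota':U\to V$ of the same type induce the same map $h_n(U)\to h_n(V)$.
\end{lem}

\begin{proof}
Let $K$ be any core of $U$. By the classification of surfaces, the germ of $\iota'\iota^{-1}$ along $\iota(K)$ extends to a compactly supported diffeomorphism $f$ of $V$. The area of a piece is its excess plus the areas of the collars of $U\setminus K$ that it contains, so corresponding pieces have equal areas. By Lemma \ref{moser} in each piece we may take $f\in G(V)$. Thus the two homomorphisms $G(\Int K)\to G(V)$ are conjugate.
\end{proof}

In particular, an area preserving diffeomorphism of $V$ that fixes each end acts trivially on $h_n(V)$. By Lemma \ref{classify}, once the ends are labeled, \emph{the group $h_n(V)$ is determined up to canonical isomorphism by the genus, the area and the set of labels, and the map induced by an embedding is determined by its type.}

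From now on compact surfaces may have corners. Arcs in a compact surface $S$ are smoothly embedded and meet $\partial S$ transversally, exactly at their endpoints and away from the corners. If $a$ is a nonseparating arc and $V=\Int S$, all pieces of $V\setminus a\subset V$ have excess zero. One is a pair of pants carrying the three ends that $a$ touches, and the others are annuli.

\begin{lem}\label{split}
If $a$ joins two different boundary circles of $S$, then $h_n(V\setminus a)\to h_n(V)$ is injective for all $n$.
\end{lem}

\begin{proof}
Put $U=V\setminus a$. The pair of pants carries one end $e$ of $U$ and two ends $e_1,e_2$ of $V$. For a point $x\in U$, Lemma \ref{classify} gives an area preserving diffeomorphism $V\cong U\setminus\{x\}$ that sends $e_1$ to $e$, sends $e_2$ to the puncture, and fixes the other ends. The composite $U\subset V\cong U\setminus\{x\}\subset U$ has the type of the identity.
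\end{proof}

\section{Complexes of arcs}\label{sec3}

A \emph{marked surface} is a compact surface $S$ with an area form and two open intervals $I_0,I_1\subset\partial S$ that have disjoint closures and contain no corners. We order both intervals by the boundary orientation. If they meet $\nu\in\{1,2\}$ boundary circles, put
\[
m(S)=2g(S)+\nu-1.
\]
Arcs in a marked surface run from $I_0$ to $I_1$, and isotopies may slide their endpoints in these intervals. Each arc comes with a \emph{framing}, that is, a germ along $[0,1]\times\{0\}$ of an area preserving parametrization of a neighborhood of the arc by $[0,1]\times\bR$. Framings always exist, and in this section they may be chosen arbitrarily. Disjointness and isotopy refer to the underlying curves.

\subsection{Recollection from Harer's work}
Let $B(S)$ be the simplicial complex whose simplices are the sets of isotopy classes of arcs that have disjoint representatives with connected complement. After collapsing each interval to a point, this is the complex in the following theorem.

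\begin{thm}[{Harer \cite{Har85}, see \cite[Theorem 4.8]{Wah13}}]\label{harer}
The complex $B(S)$ is $(m(S)-2)$-connected.
\end{thm}

\subsection{From isotopy classes to arcs}
Let $\widetilde B(S)$ be the complex whose simplices are the finite sets of disjoint arcs whose isotopy classes span a simplex of $B(S)$. Several arcs of a simplex may be isotopic.

\begin{lem}\label{lift}
The complex $\widetilde B(S)$ is $(m(S)-2)$-connected.
\end{lem}

\begin{proof}
Let $f:K\to\widetilde B(S)$ be the inclusion of a finite subcomplex of dimension at most $m(S)-2$. Its projection $\pi:K\to B(S)$ is null-homotopic in a finite subcomplex $L\subset B(S)$. Consider the finite family of arcs formed by the vertices of $K$ and one representative of each vertex of $L$. A \emph{move} replaces a member $a$ by an isotopic arc that is disjoint from $a$ and from every member disjoint from $a$. A move changes $f$ to a contiguous, hence homotopic, map.

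Replacing each member in turn by a generic close parallel copy, we arrange that the members are pairwise transverse, with distinct endpoints and no triple points. A \emph{bigon} of two members $a,b$ is a disk with interior disjoint from $a\cup b$, bounded by a segment of $a$, a segment of $b$, and possibly a segment of $I_0$ or $I_1$. If there are bigons, choose one, $\Delta$, that is minimal under inclusion among those of all pairs. Any other member $c$ meets $\Delta$ only in segments running from $a$ to $b$, since any other segment would produce a smaller bigon. Let $a'$ be the boundary arc of a thin neighborhood of $a\cup\Delta$ that lies on the same side of $a$ as $\Delta$. It is isotopic to $a$ and disjoint from $a$, it meets each $c$ as often as $a$ does, and it meets $b$ less often. So replacing $a$ by $a'$ is a move that lowers the total number of crossings.

After finitely many moves there are no bigons. By the bigon criterion (\cite[Proposition 1.7]{FM12}, applied to the double of $S$ along $I_0\cup I_1$), any two members that can be isotoped apart are now disjoint. Hence the representatives define a simplicial map $j:L\to\widetilde B(S)$, and $f$ is contiguous to the null-homotopic map $j\pi$.
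\end{proof}

Two disjoint isotopic arcs cobound a strip, so they occur in opposite orders along $I_0$ and $I_1$. Also, disjoint arcs have connected complement exactly when they are independent in $H_1(S,\partial S;\bZ/2)$, which depends only on their isotopy classes. Therefore a set $\sigma$ of disjoint arcs is a simplex of $\widetilde B(S)$ exactly when cutting along it leaves one connected surface $S_\sigma$ besides the strips between isotopic arcs. We mark $S_\sigma$ by the parts of $I_0$ and $I_1$ that precede all of $\sigma$.

\begin{lem}\label{count}
If $\sigma$ is a $p$-simplex of $\widetilde B(S)$, then $m(S_\sigma)\geq m(S)-1-2p$, with equality for $p=0$.
\end{lem}

\begin{proof}
Cut successively along one arc in each isotopy class, and let $\nu$ count the circles containing the initial points of $I_0$ and $I_1$. If $\nu=2$, the first cut keeps the genus and makes $\nu=1$. If $\nu=1$, it lowers the genus by one and makes $\nu=2$. A later cut either merges two circles, keeping the genus and lowering $\nu$ by at most one, or splits a circle, lowering the genus by one without lowering $\nu$.
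\end{proof}

\subsection{Disordered arcs}
Let $D(S)\subset\widetilde B(S)$ consist of the simplices whose arcs occur in the same order along $I_0$ and $I_1$. Such a simplex contains no two isotopic arcs, so its complement is connected. We call a complex \emph{$k$-acyclic} if its reduced homology vanishes in degrees at most $k$.

\begin{prop}\label{acyclic}
If $3k+4\leq m(S)$, then $D(S)$ is $k$-acyclic.
\end{prop}

\begin{proof}
We show $\widetilde H_k(D(S))=0$ by induction on $k$. There is nothing to prove for $k<-1$. Write each simplex of $\widetilde B(S)$ as $\tau\sqcup\sigma$, where $\tau$ is the longest common initial segment of its two orderings, and call $\sigma$ its \emph{tail}. The tail is empty for simplices of $D(S)$. Otherwise its two orderings start with different arcs, so it has at least two arcs.

The simplices with a given nonempty tail $\sigma$ are the $\tau\sqcup\sigma$ with $\tau$ a possibly empty simplex of $D(S_\sigma)$. Here we use that an arc preceding $\sigma$ in both orders is not isotopic to an arc of $\sigma$. Deleting an arc of $\tau$ keeps the tail, and deleting an arc of $\sigma$ shortens it.

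Filter the chains of the pair $(\widetilde B(S),D(S))$ by the size of the tail. The filtration quotients are sums, over tails $\sigma$ of dimension $p\geq1$, of the augmented chain complexes of $D(S_\sigma)$ shifted up by $p+1$. In degree $k+1$ such a summand has homology $\widetilde H_{k-p}(D(S_\sigma))$. This vanishes by induction, since
\[
3(k-p)+4\leq m(S)-3p\leq m(S)-1-2p\leq m(S_\sigma).
\]
So $H_{k+1}(\widetilde B(S),D(S))=0$. Since $k\leq m(S)-2$, Lemma \ref{lift} gives $\widetilde H_k(\widetilde B(S))=0$, and the result follows.
\end{proof}

\section{Homological stability}\label{sec4}

\subsection{The spectral sequence}
Let a group $G$ act on a nonempty semisimplicial set $X$, augmented by a point $X_{-1}$. There is a standard spectral sequence
\[
E^1_{p,q}=H_q(G;\bZ X_p)=\bigoplus_{[\sigma]\in X_p/G}H_q(G_\sigma),\qquad p\geq-1,
\]
in which $E^\infty_{p,q}=0$ for $p+q\leq k$ if $X$ is $k$-acyclic. Call the $q$-th row \emph{uniform} if for each $p$ the groups $H_q(G_\sigma)$, $\sigma\in X_p$, are identified with a single group $M_{p,q}$, compatibly with conjugation by $G$, so that all face maps induce the same homomorphism
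\[
s_{p,q}:M_{p,q}\to M_{p-1,q}.
\]
In this case $E^1_{p,q}=C_p\otimes M_{p,q}$ and $d^1=\partial\otimes s_{p,q}$, where $(C_*,\partial)$ is the augmented chain complex of $X/G$.

\begin{lem}\label{E2}
Suppose that the $q$-th row is uniform.
\begin{enumerate}
\item[(a)] The group $E^2_{-1,q}$ is the cokernel of $s_{0,q}$, and $E^2_{0,q}$ surjects onto $\Ker s_{0,q}$.
\item[(b)] If $p\geq1$, $X/G$ is $p$-acyclic and $s_{p+1,q}$ is surjective, then
\[
E^2_{p,q}=(C_p/\partial C_{p+1})\otimes\Ker s_{p,q}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows by applying the augmentation $C_0\to\bZ$. In (b), the quotient of $E^1_{p,q}$ by the boundaries is $(C_p/\partial C_{p+1})\otimes M_{p,q}$. By acyclicity, $\partial$ embeds $C_p/\partial C_{p+1}$ as a direct summand of the free abelian group $C_{p-1}$. So the kernel of $d^1$ on this quotient is as stated.
\end{proof}

\subsection{Cutting along an arc}
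Let $S$ be a marked surface, and put $V=\Int S$, $G=G(V)$ and $m=m(S)$. The order of the arcs makes $X=D(S)$ a semisimplicial set. Let $\Gamma$ be the group of area preserving diffeomorphisms of $S$ that are the identity near $\partial S\setminus(I_0\cup I_1)$. It acts on $X$ and contains $G$ as a normal subgroup. Because arcs are framed, the stabilizer of $\sigma$ in $G$ is exactly $G(V\setminus\sigma)$.

Cut along the arcs of $\sigma\in X_p$ from the last to the first. Each cut is along an arc of the current marked surface, so Lemma \ref{count} gives $m(S_\sigma)=m-p-1$. For the same reason, the boundary circles of $S_\sigma$ that contain no marked interval are just those of $S$. A nonseparating arc exists whenever $m\geq1$, so successive cutting also shows that $X_p\neq\emptyset$ for $p\leq m-1$.

\begin{lem}\label{orbits}
The group $\Gamma$ acts transitively on each $X_p$, and $X/G$ is $(m-2)$-acyclic.
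\end{lem}

\begin{proof}
Given $\sigma,\sigma'\in X_p$, choose a diffeomorphism between neighborhoods of $\partial S\cup\sigma$ and $\partial S\cup\sigma'$ that matches the framings and is the identity near $\partial S\setminus(I_0\cup I_1)$. It extends over $S$, because $S_\sigma$ and $S_{\sigma'}$ are connected, have the same Euler characteristic, and have had their boundaries matched. Lemma \ref{moser} on $(V\cup I_0\cup I_1)\setminus\sigma$ corrects the extension to an element of $\Gamma$.

If the framings of $\sigma$ and $\sigma'$ have the same germs at all endpoints, we can start with the identity near $\partial S$ and apply Lemma \ref{moser} on $V\setminus\sigma$ to get an element of $G$. So $G$-orbits are classified by the germs at the endpoints.

Let $Q$ be the set of possible pairs of endpoint germs of one framing. Say that one pair is less than another if it comes earlier in both intervals. For $p\leq m-1$, every strictly increasing sequence of $p+1$ elements of $Q$ is realized by a simplex: take any $p$-simplex, move its ends into position by a diffeomorphism, and extend the given germs to framings. Thus up to dimension $m-1$, the quotient $X/G$ is the complex of strictly increasing sequences in $Q$. That complex is acyclic, since every finite subset of $Q$ has a strict upper bound.
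\end{proof}

\begin{prop}\label{cut}
Let $a$ be a nonseparating arc in a marked surface $S$. If $3n<m(S)$, then $h_*(V\setminus a)\to h_*(V)$ is surjective in degree $n$ and injective in degree $n-1$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\geq1$. By Proposition \ref{acyclic} and Lemma \ref{orbits}, $X$ is $(n-1)$-acyclic and $X/G$ is $n$-acyclic.

We first check that all rows are uniform. For $\sigma\in X_p$, label the unmarked ends of $V\setminus\sigma$ by the corresponding circles of $\partial S$, and the marked ends by the intervals they contain. The genus, the area and the set of labels depend only on $p$, so the groups $h_q(V\setminus\sigma)$ are canonically one group $M_{p,q}$. Elements of $\Gamma$ preserve labels and hence respect these identifications. If $\tau$ is obtained from $\sigma$ by deleting one arc, then $V\setminus\sigma$ and $V\setminus\tau$ have three marked ends in total, and the inclusion $V\setminus\sigma\subset V\setminus\tau$ undoes one cut that touches no unmarked end. Its pieces are therefore a pair of pants on the marked ends and annuli on the others, all of excess zero. By Lemma \ref{type}, all faces induce the same map $s_{p,q}$.

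Deleting the first arc shows that $s_{p,q}$ is the map of the proposition for a marked surface with invariant $m-p$. In particular $s_{0,q}$ is the map we are studying. Let $1\leq p\leq n$ and $q=n-p$. The induction hypothesis gives:
\begin{itemize}
\item $s_{p+1,q}$ is surjective, since $3q<m-3p\leq m-(p+1)$;
\item $s_{p,q}$ is injective if $p\geq2$, since then $q+1<n$ and $3(q+1)<m-p$.
\end{itemize}
By Lemma \ref{E2}(b), $E^2_{p,n-p}=0$ for $p\geq2$. Since $E^\infty$ vanishes in total degree $n-1$, we get $E^2_{0,n-1}=0$, so $s_{0,n-1}$ is injective. We also get a surjection
\[
d^2:(C_1/\partial C_2)\otimes\Ker s_{1,n-1}=E^2_{1,n-1}\longrightarrow E^2_{-1,n}.
\]

It remains to show that $d^2$ is zero. The group $\Gamma$ acts on the spectral sequence, through its action on $X$ and by conjugation on $G$. It acts trivially on each $M_{p,q}$, and hence on $E^2_{-1,n}$. So $d^2$ factors through the coinvariants
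\[
(C_1/\partial C_2)_\Gamma\otimes\Ker s_{1,n-1}.
\]
By Lemma \ref{orbits}, all edges have the same class $e$ in $(C_1/\partial C_2)_\Gamma$. Since $m\geq4$ there is a $2$-simplex, and its boundary gives $0=e-e+e=e$. Hence $E^2_{-1,n}=0$ and $s_{0,n}$ is surjective.
\end{proof}

\begin{cor}\label{cutcor}
Let $V$ be the interior of a compact surface $S$ with an area form, let $a$ be a nonseparating arc, and let $g$ be the genus of $V\setminus a$. Then $h_n(V\setminus a)\to h_n(V)$ is surjective for $3n\leq2g$ and bijective for $3n\leq2g-2$. If $a$ joins different boundary circles, it is bijective for $3n\leq2g$.
\end{cor}

\begin{proof}
Mark $S$ by small intervals around the endpoints of $a$. If they lie on one circle, then $m(S)=2g+2$ and Proposition \ref{cut} suffices. Otherwise $m(S)=2g+1$, and we use Lemma \ref{split} for injectivity.
\end{proof}

\subsection{Changing the area and closing boundary components}

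\begin{prop}\label{disks}
Let $V$ be the interior of a compact, possibly closed, surface of genus $g$ with an area form. Let $Z\subset V$ be a finite union of disjoint smooth closed disks. Then $h_n(V\setminus Z)\to h_n(V)$ is bijective for $3n\leq2g$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $V$ at once. The case $n=0$ is trivial. Put $A=\area(V)$.

\smallskip
\noindent\emph{Step 1: in degrees $q\leq n$, only the area of $Z$ matters.}
For $Z\neq\emptyset$, join its disks by disjoint arcs in the pattern of a tree, and call the result $\widehat Z$. By Corollary \ref{cutcor}, the map $h_q(V\setminus\widehat Z)\to h_q(V\setminus Z)$ is bijective. The surface $V\setminus\widehat Z$ has genus $g$, the ends of $V$ and one new end. So $h_q(V\setminus\widehat Z)$ is canonically a group $F_q(t)$ that depends only on $t=\area(Z)$. Put $\widehat\emptyset=\emptyset$ and $F_q(0)=h_q(V)$.

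If $Z'$ consists of some of the disks of $Z$, we can choose $\widehat{Z'}\subset\widehat Z$. Each of the inclusions
\[
V\setminus\widehat Z\subset V\setminus Z,\qquad V\setminus\widehat Z\subset V\setminus\widehat{Z'}
\]
has annuli of excess zero at the ends of $V$, and one planar piece carrying all the new ends. That piece has excess $0$ and $\area(Z)-\area(Z')$ respectively. By Lemma \ref{type}, the identification $h_q(V\setminus Z)=F_q(t)$ does not depend on the tree, and $h_q(V\setminus Z)\to h_q(V\setminus Z')$ depends only on the areas of $Z$ and $Z'$.

\smallskip
\noindent\emph{Step 2: small areas.}
Fix $\epsilon>0$. A \emph{cluster} is a finite list of round disks of total area $\epsilon$, with a germ of an area preserving embedding of their disjoint union into $V$. Let $Y_p$ be the set of ordered $(p+1)$-tuples of clusters with disjoint images. We claim that there is a constant $c_n>0$, depending only on $n$, such that for $\epsilon\leq c_nA$ the semisimplicial set $Y$ is $n$-acyclic and $Y/G(V)$ is $(n+1)$-acyclic.

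Every open set of area greater than $\epsilon$ contains a cluster, by Lemma \ref{round} applied to finitely many of its components. So if $N\epsilon<A$, then for any $N-1$ clusters, disjoint or not, there is a cluster disjoint from all of them. We use this to construct a contraction $T$ of the augmented chain complex of $Y$ in degrees at most $n$. In degree $-1$ choose any vertex. For $\sigma\in Y_p$, let $T\sigma$ be the cone on the cycle $\sigma-T\partial\sigma$ from a cluster disjoint from all the vertices of that cycle. Then $T\sigma$ involves at most $N_p$ vertices, where $N_{-1}=1$ and $N_p=(p+1)(N_{p-1}+1)+1$. So the construction works if $N_n\epsilon<A$.

If $(p+1)\epsilon<A$, Lemma \ref{round} identifies $Y_p/G(V)$ with the set of all $(p+1)$-tuples of lists of radii of clusters. The complex of all tuples in a nonempty set is acyclic, so $Y/G(V)$ is $(n+1)$-acyclic if $(n+3)\epsilon<A$. This proves the claim.

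The stabilizer of $\sigma\in Y_p$ is $G(V\setminus\sigma)$. By Step 1, the rows $q\leq n$ of the spectral sequence are uniform, with $M_{p,q}=F_q((p+1)\epsilon)$. For $q<n$ all the maps $s_{p,q}$ are bijective by induction, so $E^2_{p,q}=0$ for $1\leq p\leq n+1$ by Lemma \ref{E2}(b). Thus no nonzero differential hits $E^2_{-1,n}$ or $E^2_{0,n}$, and both groups vanish because $Y$ is $n$-acyclic. By Lemma \ref{E2}(a), $F_n(\epsilon)\to h_n(V)$ is bijective. This proves the proposition in degree $n$ whenever $\area(Z)\leq c_nA$.

\smallskip
\noindent\emph{Step 3: arbitrary areas.}
Let $t=\area(Z)$. By Step 1 and Lemma \ref{round}, we may replace $Z$ by a union of disks of total area $t$, each of area at most $c_n(A-t)$. Remove them one at a time. Every intermediate surface has genus $g$ and area at least $A-t$, so Step 2 applies to each removal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{cap}]
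We may assume that $\partial\Sigma\neq\emptyset$, since otherwise $\Sigma=\Sigma'$. Put $U=\Int\Sigma$ and $V=\Int\Sigma'$, and let $K$ be a core of $U$. In each piece of $U\subset V$ with positive excess, choose a closed disk whose area equals that excess. This is possible by Lemma \ref{round}, as the piece also contains a collar of $U$. Let $Z$ be the union of these disks.

A piece of excess zero reaches $\partial\Sigma'$, so every piece now contains an end of $V\setminus Z$. Hence $\Sigma'\setminus\Int Z$ is obtained from a collar neighborhood of $K$ by attaching only $1$-handles. Cutting along their cocores one at a time gives connected surfaces
\[
U'=V_0\subset V_1\subset\dots\subset V_r=V\setminus Z\subset V,
\]
where $K$ is a core of $U'$. The surfaces $U$ and $U'$ have the same genus and area, and the ends of both are labeled by the circles of $\partial K$. By the choice of $Z$, their inclusions into $V$ have the same type. So by Lemmas \ref{classify} and \ref{type} it suffices to treat $U'\subset V$.

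Every $V_i$ contains $K$ and so has genus at least $g$. Corollary \ref{cutcor} for the inclusions $V_i\subset V_{i+1}$ and Proposition \ref{disks} for $V\setminus Z\subset V$ now give Theorem \ref{main}. If $V$ has genus $g$, no cut lowers the genus, so every cut joins different boundary circles. Then all the inclusions induce bijections for $3n\leq2g$, which is Theorem \ref{cap}.
\end{proof}

\end{document}
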